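\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\OO}{\mathscr O}
\newcommand{\oo}[1]{\mathscr O^{(#1)}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\x}{\mathtt x}
\newcommand{\y}{\mathtt y}
\newcommand{\on}{{\upharpoonright}}
\newcommand{\rect}{\circledast}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title[Maximal clones above the unary clone]{Any finite number of maximal clones\\ above the unary clone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mm(\lambda)$ be the number of maximal clones on a set of size $\lambda$ that contain all unary operations. This number is known to be $2$ if $\lambda$ is $\aleph_0$ or weakly compact, and $2^{2^\lambda}$ for many other regular cardinals. We show that every finite value $n\ge2$ is possible: relative to a weakly compact cardinal, it is consistent with GCH that $\mm(\lambda)=n$ for an inaccessible $\lambda$. The $n$ clones are described explicitly. They come from a canonical Ramsey theorem with exactly $n+2$ canonical forms.

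We also prove in ZFC that an inaccessible cardinal with $\mm(\lambda)=2$ is weakly compact.
\end{abstract}

\maketitle

\section{Introduction}

A clone on a set $X$ is a set of finitary operations on $X$ that includes the projections and is closed under composition. We denote the clone of all operations by $\OO$, and the set of $n$-ary operations by $\oo n$. The coatoms of the lattice of clones are called maximal clones. For $H\subseteq\oo2$, the clone $\Pol(H)$ consists of those $f$ for which $g_1,\dots,g_n\in H$ implies $f(g_1,\dots,g_n)\in H$. (See \cite{survey} for background.)

The interval of clones containing $\oo1$ is very large. Goldstern, S\'agi and Shelah \cite{GSS} proved that it has $2^{2^{\aleph_0}}$ elements when $X$ is countably infinite. But every proper clone in this interval lies below a maximal one. So the maximal clones alone answer the basic question about it: which sets of operations generate $\OO$ with the help of the unary operations? Let $\mm(\lambda)$ be the number of maximal clones containing $\oo1$ when $|X|=\lambda$.

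S\l upecki \cite{Slupecki} showed that $\mm(\lambda)=1$ for finite $\lambda\ge3$, and Gavrilov \cite{Gavrilov} that $\mm(\aleph_0)=2$. Davies and Rosenberg \cite{DR} extended one of Gavrilov's two clones to all regular cardinals. Goldstern and Shelah \cite{GS} found that the remaining maximal clones depend on partition properties of $\lambda$. If $\lambda$ is weakly compact, then $\mm(\lambda)=2$. If $\lambda$ satisfies the strong coloring principle $\mathrm{Pr}_1(\lambda,\lambda,\lambda,\omega)$, as successors of uncountable regular cardinals do, then $\mm(\lambda)=2^{2^\lambda}$.

We will show that these two cases are far from exhaustive.

\subsection*{The constructible universe}
Let $\lambda>\aleph_1$ be regular. If $\lambda$ is not weakly compact in $L$, then $\square(\lambda)$ holds \cite{Todorcevic}, and $\square(\lambda)$ implies $\mathrm{Pr}_1(\lambda,\lambda,\lambda,\omega)$ by a theorem of Rinot \cite{Rinot}. So in $L$ the number $\mm(\lambda)$ is either $2$ or $2^{2^\lambda}$. The same results show that the large cardinal in Theorem~\ref{main} is necessary.

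\subsection{Main results}
From now on the base set is a regular uncountable cardinal $\lambda$. Inaccessible means strongly inaccessible.

\begin{Theorem}\label{main}
Let $2\le n<\omega$. If a weakly compact cardinal is consistent with ZFC, then it is consistent with ZFC and GCH that $\mm(\lambda)=n$ for some inaccessible cardinal $\lambda$.
\end{Theorem}

No smaller value can occur, and the theorem of Goldstern and Shelah on weakly compact cardinals has a converse.

\begin{Theorem}\label{zfc}
We always have $\mm(\lambda)\ge2$. If there is a $\lambda$-Aronszajn tree, then $\mm(\lambda)\ge3$. Hence an inaccessible $\lambda$ is weakly compact iff $\mm(\lambda)=2$.
\end{Theorem}

To describe the clones in Theorem~\ref{main} we need two definitions.

\begin{Definition}
A \emph{rectangle} is a set $A\rect B=\{(\alpha,\beta)\in A\times B:\alpha<\beta\}$, where $A,B\subseteq\lambda$ are unbounded. Shrinking $A$ and $B$ gives its \emph{subrectangles}. We put $\nabla=\lambda\rect\lambda$, and we write $\x,\y$ for the two projections.

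For functions $f,g$ on a rectangle, $f\preceq g$ means that $f=u\circ g$ for some $u$. We write $f\equiv g$ if $f\preceq g\preceq f$. A function $f$ is \emph{bounded} if $f(\alpha,\cdot)$ takes fewer than $\lambda$ values for each $\alpha$.

A \emph{$k$-tower} on a rectangle is a sequence of bounded functions
\[ \x\equiv\tau_0\preceq\tau_1\preceq\dots\preceq\tau_k \]
such that, for each $l<k$, there is no subrectangle on which $\tau_{l+1}\preceq\tau_l$.
\end{Definition}

\begin{Definition}\label{def:can}
We call $\lambda$ \emph{$k$-canonical} if there is a $k$-tower $\tau_0,\dots,\tau_k$ on $\nabla$ with the following properties.
\begin{enumerate}
\item[(a)] For $\alpha'\le\alpha<\beta$ and $l\le k$, the value $\tau_l(\alpha',\beta)$ is determined by $\alpha'$ and $\tau_l(\alpha,\beta)$.
\item[(b)] For every function $f$ on a rectangle there is a subrectangle on which $f$ is \emph{canonical}. This means that $f$ is constant, or $f\equiv\y$, or $f$ is injective, or $f\equiv\tau_l$ for some $l\le k$.
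\end{enumerate}
In this case, $H_l$ denotes the set of all $g\in\oo2$ such that every rectangle has a subrectangle on which $g\preceq\tau_l$ or $g\preceq\y$.
\end{Definition}

For $k=0$, the forms in (b) are the four canonical forms of Erd\H os and Rado \cite{ER}. Let $U$ be the set of \emph{almost unary} binary operations, that is, those $f$ with $f\le u(\x)$ or $f\le u(\y)$ for some $u\in\oo1$.

\begin{Theorem}\label{criterion}
If $\lambda$ is $k$-canonical, then exactly $k+2$ maximal clones contain $\oo1$, namely
\[ \Pol(U),\ \Pol(H_0),\ \dots,\ \Pol(H_k). \]
\end{Theorem}

\begin{Theorem}\label{consistent}
Let $1\le k<\omega$. Relative to a weakly compact cardinal, it is consistent with GCH that there is an inaccessible $k$-canonical cardinal.
\end{Theorem}

These two theorems give Theorem~\ref{main} for $n\ge3$, and the case $n=2$ is in \cite{GS}. Our method does not decide whether $\mm(\lambda)$ can be countably infinite.

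The proof of Theorem~\ref{consistent} builds on several known ideas. Kunen \cite{Kunen} destroyed weak compactness by adding a tree, and restored it by adding a branch. Iterations that acquire a closed dense subset after such a restoring step are used, for example, by Lambie-Hanson and L\"ucke \cite{LHL}. The use of forcing in Section~\ref{sec:conf} is inspired by Harrington's proof of the Halpern--L\"auchli theorem (see \cite{FT}). Finite chains of canonical forms also occur on $\omega$, for the ultrafilters of Laflamme \cite{Laflamme}.

We will use the following known results on clones. Fix $p_\nabla\in\oo2$ that is injective and nonzero on $\nabla$, and $0$ elsewhere.

\begin{Fact}[see {\cite[Sections 1 and 3]{GS}}]\label{fact}
Let $C$ be a clone containing $\oo1$.
\begin{enumerate}
\item[(a)] If $C$ contains an injective binary operation, then $C=\OO$. Consequently, if $C\ne\OO$, then $C$ is contained in a maximal clone.
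\item[(b)] $\Pol(U)$ is a maximal clone. It contains $\oo1$ and $p_\nabla$, but not $\max$.
\item[(c)] If $p_\nabla\in C$ and $C\not\subseteq\Pol(U)$, then $C=\OO$.
\end{enumerate}
\end{Fact}

\section{Towers and maximal clones}

Every rectangle has an \emph{alternating} subrectangle $\{(\alpha_\gamma,\beta_\delta):\gamma\le\delta<\lambda\}$, where $\alpha_\gamma<\beta_\gamma<\alpha_\delta$ for $\gamma<\delta$. A function on a rectangle can always be replaced by an equivalent one with values in $\lambda\setminus\{0\}$.

Until Theorem~\ref{criterion} is proved, we assume that $\tau_0,\dots,\tau_k$ witness that $\lambda$ is $k$-canonical. We view them as binary operations that are nonzero on $\nabla$, and we put $\tau_{k+1}=p_\nabla$. Note that a function with finitely many values is constant on some subrectangle, since the other canonical forms take $\lambda$ values.

The idea is that a complete clone has to climb from $\tau_0$ to $\tau_{k+1}$, and that $\Pol(H_l)$ consists of the operations that cannot get past $\tau_l$.

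\begin{Lemma}\label{towers}\
\begin{enumerate}
\item If $\sigma_0,\dots,\sigma_k$ is a $k$-tower on a rectangle, then on some subrectangle $\sigma_l\equiv\tau_l$ for all $l\le k$.
\item If $u:A\to\lambda$ and $v:B\to\lambda$ are injective, then on some subrectangle of $A\rect B$ we have $u(\x)<v(\y)$, and $\tau_l(u(\x),v(\y))\equiv\tau_l$ for all $l\le k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Make all $\sigma_l$ canonical. Each is bounded and determines $\x$, so $\sigma_l\equiv\tau_{m(l)}$ for some $m(l)\le k$. Since $\sigma_{l+1}\not\preceq\sigma_l$, the map $m$ is strictly increasing. Hence it is the identity.

(2) Choose an alternating subrectangle with $u(\alpha_\gamma)<v(\beta_\gamma)<u(\alpha_\delta)$ for $\gamma<\delta$. Then $(u,v)$ maps each of its subrectangles bijectively onto a rectangle. So the functions $\tau_l(u(\x),v(\y))$ form a $k$-tower, and (1) applies.
\end{proof}

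\begin{Lemma}\label{climb}
Let $C\supseteq\oo1$ be a clone that is contained in none of the clones $\Pol(H_0),\dots,\Pol(H_k)$. Then some binary $h\in C$ is injective on a rectangle.
\end{Lemma}

\begin{proof}
We show by induction on $l\le k+1$ that some $h\in C$ satisfies $\tau_l\preceq h$ on some rectangle. For $l=0$ take $\x$. Suppose that $l\le k$ and that $\tau_l\preceq h$ on $A\rect B$.

Choose $f\in C$ and $g_1,\dots,g_n\in H_l$ such that $g=f(g_1,\dots,g_n)\notin H_l$. Take a rectangle $Q$ witnessing $g\notin H_l$. Shrink it so that $g$ is canonical and each $g_e$ satisfies $g_e\preceq\tau_l$ or $g_e\preceq\y$. Then $\tau_{l+1}\preceq g$ on $Q$.

Let $u:\lambda\to A$ and $v:\lambda\to B$ be injective. By Lemma~\ref{towers}(2) we may shrink $Q$ so that $\tau_l\preceq h(u(\x),v(\y))$ on $Q$. Now each $g_e$ agrees on $Q$ with a member of $C$, and hence so does $g$.
\end{proof}

\begin{Lemma}\label{glue}
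Let $C\supseteq\oo1$ be a clone with $C\not\subseteq\Pol(U)$. If some $h\in C$ is injective on a rectangle $A\rect B$, then $C=\OO$.
\end{Lemma}

\begin{proof}
Choose $d\in\oo1$ with $d(h(a,b))=a$ for $(a,b)\in A\rect B$. On the opposite rectangle $B\rect A$ put $g(b,a)=d(h(a,b))$. Shrink $A$ and $B$ so that $g$ is canonical. There are two cases.
\begin{itemize}
\item[(i)] The value $g(b,a)$ determines $a$.
\item[(ii)] The function $g$ is constant, or $b=\psi(g(b,a))$ for some $\psi\in\oo1$.
\end{itemize}
In case (ii) we shrink further so that $g$ takes no value in $A$. If $g$ is constant, remove its value from $A$. Otherwise split $B$ into two unbounded parts. One of them is avoided by $\psi(a)$ for unboundedly many $a\in A$, so we can arrange $\psi[A]\cap B=\emptyset$, which suffices.

Choose $a_\xi\in A$ and $b_\xi\in B$ with $a_\xi<b_\xi<a_\eta$ for $\xi<\eta<\lambda$, and let $h'(x,y)=h(a_x,b_y)$. Then $h'\in C$, and $h'$ is injective on $\{x\le y\}$.

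In case (ii), $d(h'(x,y))\in A$ iff $x\le y$. So $p_\nabla(x,y)$ is a unary function of $h'(x+1,y)$, and Fact~\ref{fact}(c) applies.

In case (i), a fibre of $h'$ has at most one point with $x\le y$, and its points with $x>y$ all have the same $x$. Thus all fibres are bounded, and some unary function of $h'$ is an operation $m\in C$ with $m\ge\max$. Another unary function of $h'$ is an operation $h''\in C$ that is injective on $\{x\le y\}$ and satisfies $h''(x,y)\ge y$ there. Then
\[ h''\bigl(y,h''(x,m(x,y))\bigr) \]
is injective on $\lambda^2$, and Fact~\ref{fact}(a) applies.
\end{proof}

\begin{Lemma}\label{steps}
For each $l\le k$ there is an operation $F_l\notin\Pol(H_l)$ that belongs to $\Pol(H_m)$ for all $m\le k$ with $m\ne l$.
\end{Lemma}

\begin{proof}
If $z=\tau_l(a,y)$ for some $a<y$, then $a$ is determined by $z$, and we put $F_l(z,y)=\tau_{l+1}(a,y)$. Otherwise we put $F_l(z,y)=0$. On $\nabla$ we have $F_l(\tau_l,\y)=\tau_{l+1}$, and $\tau_{l+1}\notin H_l$. So $F_l\notin\Pol(H_l)$.

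Let $m\ne l$, let $g_1,g_2\in H_m$, and put $g=F_l(g_1,g_2)$. We shrink a given rectangle until $g\preceq\tau_m$ or $g\preceq\y$. We may assume that each $g_e$ is canonical, with $g_e\preceq\tau_m$ or $g_e\equiv\y$. If both are of the same kind, we are done. We are also done if $g=0$ on a subrectangle, so we may assume that $g$ is nowhere $0$. Then there is a function $a\preceq g_1$ with
\[ a<g_2,\qquad g_1=\tau_l(a,g_2),\qquad g=\tau_{l+1}(a,g_2). \]
If $g_2$ is bounded, then so is $g_1$. Hence the only remaining case is that $g_1\preceq\tau_m$ and $g_2=v(\y)$ with $v$ injective.

The function $a$ is bounded. Make it canonical. If it is constant, then $g\preceq\y$. Otherwise it determines $\x$, so $u^-(\alpha)=\min a(\alpha,\cdot)$ is injective. Choose an injective $u^+$ with $u^+(\alpha)\ge\sup a(\alpha,\cdot)$. Apply Lemma~\ref{towers}(2) to $(u^-,v)$ and to $(u^+,v)$. By Definition~\ref{def:can}(a),
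\[ \tau_l\equiv\tau_l(u^-(\x),v(\y))\preceq(\x,g_1)\preceq\tau_m . \]
So $l\le m$, and therefore $l+1\le m$. Using Definition~\ref{def:can}(a) again,
\[ g\preceq\bigl(a,\tau_{l+1}(u^+(\x),v(\y))\bigr)\equiv(a,\tau_{l+1})\preceq\tau_m. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Each $\Pol(H_l)$ contains $\oo1$. It omits $p_\nabla$, since $\x,\y\in H_l$ and $p_\nabla\notin H_l$. It contains $\max$, since every rectangle has a subrectangle on which $\max(g_1,g_2)$ is $g_1$ or is $g_2$. Together with Fact~\ref{fact}(b) and Lemma~\ref{steps}, this shows that the $k+2$ clones are proper and pairwise incomparable. By Lemmas~\ref{climb} and~\ref{glue}, every proper clone containing $\oo1$ lies below one of them.
\end{proof}

We now drop the assumption that $\lambda$ is $k$-canonical.

\begin{proof}[Proof of Theorem~\ref{zfc}]
Let $H$ be the set of $g\in\oo2$ such that every rectangle has a subrectangle on which $g\preceq\x$ or $g\preceq\y$. Define $H'$ in the same way, with ``$g$ is bounded'' in place of $g\preceq\x$. The clones $\Pol(H)$ and $\Pol(H')$ contain $\oo1$ and omit $p_\nabla$.

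If $g$ is bounded and $g'\preceq\y$, then on some subrectangle $g'$ is constant or $g'>g$. Indeed, we can make $g'$ constant or injective as a function of $\beta$, and in the second case we choose an alternating subrectangle that increases fast enough. It follows that $\max$ lies in both clones. So they extend to maximal clones $C\supseteq\Pol(H)$ and $C'\supseteq\Pol(H')$, both different from $\Pol(U)$.

Now let $T$ be a $\lambda$-Aronszajn tree with underlying set $\lambda\setminus\{0\}$. Pick a node $t_y$ on each level $y$. Let $h(x,y)$ be the predecessor of $t_y$ on level $x$ if $x<y$. Let $f(z,y)=p_\nabla(\mathrm{ht}(z),y)$ if $z<_Tt_y$. In all other cases let $h$ and $f$ be $0$. Then $f(h(x,y),y)=p_\nabla(x,y)$.

We have $h\in\Pol(H')$, because $h(g_1,g_2)$ is bounded when $g_1$ is bounded, and is $0$ when $g_1>g_2$.

To see that $f\in\Pol(H)$, it suffices to consider $f(g_1,g_2)$ where $g_1,g_2$ are injective functions of different variables. The nodes with $\lambda$ values of $g_1$ above them meet every level of $T$, so two of them are incomparable. One of these, say $z_0$, fails to be below $t_y$ for $\lambda$ values $y$ of $g_2$. Keep only these values of $g_2$, and only the values of $g_1$ above $z_0$. This gives a subrectangle on which $f(g_1,g_2)=0$.

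If $C=C'$, then this clone contains $p_\nabla$ and $\max$, contradicting Fact~\ref{fact}. So $\mm(\lambda)\ge3$. The last assertion follows from \cite{GS}, since an inaccessible $\lambda$ that is not weakly compact carries a $\lambda$-Aronszajn tree.
\end{proof}

\section{Configurations of conditions}\label{sec:conf}

Here is an outline of the proof of Theorem~\ref{consistent}. We add trees of $k$ different ranks, in such a way that adding branches through all of them makes $\lambda$ weakly compact again. In that further extension, a given function $f(\alpha,\beta)$ has a limit $b_\alpha$ as $\beta$ runs through a suitable unbounded set. This section shows that one can make $b_\alpha$ depend on exactly the first $l$ ranks, for some $l$. In Section~\ref{sec:forcing} we add new trees that organize these choices, while keeping each rank independent of the lower ones. In Section~\ref{sec:can} we read off the canonical subrectangles.

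Let $\lambda$ be inaccessible. \emph{Small} means of size less than $\lambda$. A poset is \emph{distributive} if it adds no sequences of ordinals of length less than $\lambda$. For separative posets this is equivalent to saying that every small family of dense open sets has a dense intersection. Stronger conditions are smaller.

\begin{Fact}\label{decide}
Let $\lambda$ be weakly compact, let $A\subseteq\lambda$ be unbounded, and let $Y_\xi\subseteq\lambda$ for $\xi<\lambda$. Then some unbounded $A'\subseteq A$ \emph{decides} each $Y_\xi$, in the sense that $A'\setminus Y_\xi$ or $A'\cap Y_\xi$ is bounded.
\end{Fact}

\begin{proof}
The membership patterns in $(Y_\xi:\xi<\delta)$, for $\delta<\lambda$, that are realized by $\lambda$ elements of $A$ form a $\lambda$-tree. Take a cofinal branch and diagonalize.
\end{proof}

\begin{Definition}
Let $k\ge0$, and let $R=R_0\times\dots\times R_{k-1}$ be a product of posets with greatest elements. For a $k$-tuple $s$ put $s|l=(s_0,\dots,s_{l-1})$.

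A \emph{configuration} is a map $c:K\to R$, where $K\subseteq (V_\lambda)^k$ is small and nonempty, such that $c(s)_l$ depends only on $s|(l+1)$ for each $l<k$. Configurations with the same domain are ordered pointwise. We say that $c$ is \emph{below} $r\in R$ if all its values are.

The \emph{sum} of a small family of configurations is their union, after the first coordinates have been renamed so that different summands share none. For $k=0$ there is only one configuration, and all sums are equal to it.
\end{Definition}

\begin{Definition}
Let $n<\omega$, and let $\dot b^e_\alpha$ ($e<n$, $\alpha\in A$) be $R$-names for ordinals below $\lambda$. An \emph{$\alpha$-outcome} of $c:K\to R$ is a tuple $v=(v^e)_{e<n}$ of functions $K\to\lambda$ such that, for some configuration $c'\le c$,
\[ c'(s)\Vdash\dot b^e_\alpha=v^e(s)\qquad\text{for all } s\in K,\ e<n. \]
It has \emph{type} $(l_e)_{e<n}$, where $l_e\le k$, if for all $e$ and all $s,s'\in K$,
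\[ v^e(s)=v^e(s')\iff s|l_e=s'|l_e. \]
\end{Definition}

\begin{Lemma}\label{HL}
Let $R_0,\dots,R_{k-1}$ be separative posets of size at most $\lambda$ whose product $R$ is distributive. Assume that $\lambda$ is weakly compact, and remains so after forcing with $R_0\times\dots\times R_{l-1}$ for each $l\le k$. Let $A\subseteq\lambda$ be unbounded, and let names $\dot b^e_\alpha$ be given as above. Then there are $r_*\in R$ and a type $(l_e)_{e<n}$ with the following property.
\begin{quote}
For every configuration $c$ below $r_*$ and every small $E\subseteq\lambda$, there are unboundedly many $\alpha\in A$ for which $c$ has an $\alpha$-outcome $v$ of this type with $\ran v^e\cap E=\emptyset$ whenever $l_e>0$.
\end{quote}
\end{Lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ is trivial. Let $k>0$, and write $R=R_0\times R'$.

We may assume that the posets are subsets of $V_\lambda$. Expand $(V_\lambda,\in)$ by a well-order, the posets, and the relation $\{(r,e,\alpha,\zeta):r\Vdash\dot b^e_\alpha=\zeta\}$. Below, ``definable'' refers to this structure, with parameters allowed. Configurations and outcomes are elements of it. By Fact~\ref{decide} we may shrink $A$ so that it decides all definable sets. ``Almost all $\alpha$'' means all but boundedly many $\alpha\in A$. So every definable property either holds for almost all $\alpha$ or fails for almost all $\alpha$.

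For $q\in R_0$ and an $R'$-configuration $c$, let $(q,c)$ be the $R$-configuration $(0,s)\mapsto(q,c(s))$. We regard its outcomes as functions on $\dom c$.

Apply the induction hypothesis to $R'$ and $A$ in the extension by $R_0$, which has the same configurations. Let $q_*\in R_0$ force that $r'_*\in R'$ and $(l'_e)_{e<n}$ are as required. From now on $c$ ranges over $R'$-configurations below $r'_*$. For all $q\le q_*$ and all $c$, the configuration $(q,c)$ has an $\alpha$-outcome of type $(l'_e)$ for unboundedly many $\alpha\in A$, and hence for almost all $\alpha$.

Let $J=\{e:l'_e=0\}$. In an outcome of type $(l'_e)$, the functions $v^e$ with $e\in J$ are constant. Consider triples $(J_0,q_0,w)$, where $J_0\subseteq J$, $q_0\le q_*$, and $w$ is a definable map $\alpha\mapsto w_\alpha\in\lambda^{J_0}$. Call such a triple \emph{admissible} if, for all $q\le q_0$ and all $c$, the following holds for almost all $\alpha$:
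\begin{quote}
$(q,c)$ has an $\alpha$-outcome $v$ of type $(l'_e)$ with $v^e=w_\alpha(e)$ for all $e\in J_0$.
\end{quote}
We have just seen that there is an admissible triple with $J_0=\emptyset$. Fix one with $J_0$ maximal, and call the outcomes in the displayed statement \emph{good}.

\smallskip
\emph{Claim.} Let $q_1\le q_0$, let $c_1$ be below $r'_*$, and let $\mu<\lambda$ be an infinite cardinal. For almost all $\alpha$ the following holds: for every $E\subseteq\lambda$ of size at most $\mu$, there is a good $\alpha$-outcome $v$ of $(q_1,c_1)$ with $\ran v^e\cap E=\emptyset$ for all $e\notin J_0$.
\smallskip

Suppose not. Then for almost all $\alpha$ there is a counterexample $E_\alpha=\{E_\alpha(\iota):\iota<\mu\}$. Using the well-order, we choose it and its enumeration definably.

For $e\in J\setminus J_0$ and $\iota<\mu$, let $O_{e,\iota}$ be the set of $q\le q_1$ for which there is $c$ such that, for almost all $\alpha$, no good $\alpha$-outcome of $(q,c)$ has $v^e=E_\alpha(\iota)$. This set is open. It is also dense below $q_1$. Indeed, if $q'\le q_1$ had no extension in it, then setting $w_\alpha(e)=E_\alpha(\iota)$ would give an admissible triple $(J_0\cup\{e\},q',w)$.

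By distributivity, pick $q\le q_1$ in all the sets $O_{e,\iota}$, with witnesses $c_{e,\iota}$. Let $c$ be the sum of all $c_{e,\iota}$ and of $\mu^+$ copies of $c_1$. Take a sufficiently large $\alpha\in A$ and a good $\alpha$-outcome $v$ of $(q,c)$. Its restriction to each summand is good. So for $e\in J\setminus J_0$, the constant value of $v^e$ is not in $E_\alpha$. For $e\notin J$, the ranges of $v^e$ on the copies of $c_1$ are pairwise disjoint, so at most $\mu$ of them meet $E_\alpha$. Hence on some copy of $c_1$ all $v^e$ with $e\notin J_0$ avoid $E_\alpha$. This contradicts the choice of $E_\alpha$ and proves the claim.

Put $r_*=(q_0,r'_*)$. Let $l_e=0$ for $e\in J_0$, and $l_e=l'_e+1$ otherwise. A configuration below $r_*$ with domain $K$ splits, according to first coordinates, into a small family of configurations $(q_a,c_a)$. Their outcomes can be chosen independently of each other. Given $E$, let $\mu=|K|+|E|+\aleph_0$. For almost all $\alpha$, the claim applies to all the $(q_a,c_a)$ at once. For such an $\alpha$, choose good $\alpha$-outcomes for them one after another, so that the coordinates $e\notin J_0$ avoid $E$ and all values chosen before. Together they form an outcome as required.
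\end{proof}

\section{Forcing with labelled forests}\label{sec:forcing}

The number $k\ge1$ is fixed for the rest of the paper. A poset is \emph{$\lambda$-closed} if its decreasing sequences of length less than $\lambda$ have lower bounds. We work over a ground model $V$ of GCH in which
\begin{quote}
$\lambda$ is weakly compact and remains so after every $\lambda$-closed forcing of size at most $\lambda$.
\end{quote}
Such a model is obtained from a weakly compact cardinal in $L$ by Silver's Easton iteration, which makes weak compactness indestructible under adding a Cohen subset of $\lambda$ (see \cite[\S3]{Kunen}). This suffices because every atomless $\lambda$-closed forcing of size $\lambda$ is equivalent to adding such a subset.

\begin{Definition}
Let $\delta<\lambda$. A \emph{tree of height $\delta$} is a nonempty set $t\subseteq2^{\le\delta}$, closed under initial segments, in which every node of length less than $\delta$ has both immediate successors and extends to a node of length $\delta$. The nodes of length $\delta$ are its \emph{top nodes}.

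A \emph{forest} of height $\delta$ is a $k$-tuple $t=(t_0,\dots,t_{k-1})$ of such trees. We write $t(\gamma)$ for the product of their $\gamma$-th levels. Tuples of nodes are restricted coordinatewise. Thus $s\on\gamma$ shortens the nodes in $s$, while $s|l$ keeps the first $l$ of them.

Let $R=R_0\times\dots\times R_{k-1}$. A \emph{position} $\pi$ consists of a forest $t$ of some height $\delta$ and configurations $c_\gamma:t(\gamma)\to R$ for $\gamma\le\delta$, such that $c_0$ has the value $1_R$ and $c_\gamma(s)\le c_{\gamma'}(s\on\gamma')$ for $\gamma'\le\gamma$. We call $c_\gamma(s)$ the \emph{label} of $s$, and we write $\pi\on\gamma$ for the initial segment of $\pi$ of height $\gamma$.

A \emph{rule} for $R$ is a function $\Sigma$ that assigns to each position $\pi$ of each height $\delta$ a configuration $\Sigma(\pi)\le c_\delta$. The position $\pi$ \emph{obeys} $\Sigma$ if
\[ c_{\gamma+1}(s)\le\Sigma(\pi\on\gamma)(s\on\gamma)\qquad\text{for all }\gamma<\delta,\ s\in t(\gamma+1). \]
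The poset $\QQ(R,\Sigma)$ consists of the positions obeying $\Sigma$, ordered by end-extension.
\end{Definition}

If $\mu$ is an infinite cardinal, then in a tree of height at least $\gamma+\mu$ every node of length $\gamma$ has at least $\mu$ top nodes above it.

We define an iteration $(\PP_i,\dot\QQ_j:i\le\lambda^+,\ j<\lambda^+)$. Its conditions are partial functions with small domain. Let $W_i$ be the extension by $\PP_i$, and let $W=W_{\lambda^+}$. Stage $j$ will add a labelled forest $S_j=(S_{j,0},\dots,S_{j,k-1})$, the union of its generic positions.

In $W_i$, let $R^i_l$ be the set of all functions $r\in V$ with small domain contained in $i\times\lambda$, such that $r(j,\xi)\in S_{j,l}\setminus\{\emptyset\}$ for all $(j,\xi)\in\dom r$. A condition is strengthened by enlarging its domain and extending its nodes. So $R^i_l$ is the forcing for adding $\lambda$ branches to each $S_{j,l}$ with $j<i$. Put $R^i=R^i_0\times\dots\times R^i_{k-1}$.

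At stage $j$, a bookkeeping function provides $i(j)\le j$ and a $\PP_{i(j)}$-name for a rule $\Sigma_j$ for $R^{i(j)}$. We let $\QQ_j=\QQ(R^{i(j)},\Sigma_j)$.

\begin{Definition}
Suppose that for each $j\in\dom p$, the entry $p(j)$ of $p\in\PP_i$ is the canonical name of a position in $V$ of positive height. Write $t^p_{j,l}$ for the trees of this position.

Let $r=(r_l)_{l<k}$ be a tuple of small partial functions on $i\times\lambda$. We call $r$ \emph{$p$-topped} if, whenever $r_l(j,\xi)$ is defined, $j\in\dom p$ and $r_l(j,\xi)$ is a top node of $t^p_{j,l}$.

We call $p$ \emph{flat} if the top configuration $c$ of each $p(j)$ satisfies the following.
\begin{enumerate}
\item[(F1)] Every label $c(s)$ is $p$-topped.
\item[(F2)] If $s|l=s'|l$ and $s_l\ne s'_l$, then $c(s)_l$ and $c(s')_l$ differ at every point where both are defined.
\end{enumerate}
Let $D_i$ be the set of pairs $(p,r)$ such that $p\in\PP_i$ is flat, $r$ is $p$-topped, and every top node of every $t^p_{j,l}$ has the form $r_l(j,\xi)$. It is ordered by extension in both coordinates, as a subset of $\PP_i*\dot R^i$.
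\end{Definition}

Let $q$ be flat, and suppose that all nodes of $r$ belong to the corresponding trees of $q$. Then $r$ has an extension $r'$ with $(q,r')\in D_i$: extend its nodes to the top, and use fresh indices $\xi$ for the remaining top nodes. We will use this repeatedly.

Consider a decreasing sequence $(p_\eta,r_\eta)_{\eta<\rho}$ in $D_i$, where $\rho<\lambda$ is a limit ordinal. For $j\in\bigcup_\eta\dom p_\eta$, let $\delta^\eta_j$ be the height of $p_\eta(j)$, and let $\delta_j=\sup_\eta\delta_j^\eta$. A \emph{$(j,l)$-branch} is a sequence $b\in2^{\delta_j}$ with $b\on\delta_j^\eta\in t^{p_\eta}_{j,l}$ for all large $\eta$.

Let $r$ be the limit of the $r_\eta$, formed by taking unions of domains and of nodes. If $s_l$ is a $(j,l)$-branch for each $l<k$, let $c^j(s)$ be the limit of the labels of the tuples $s\on\delta_j^\eta$. All nodes occurring in $r$ are branches, and by (F1) so are those occurring in $c^j(s)$. Call a family of sets $K_{j,l}$ of $(j,l)$-branches \emph{closed} if, whenever these values are defined,
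\[ r_l(j,\xi)\in K_{j,l},\qquad\text{and}\qquad c^j(s)_l(j',\xi)\in K_{j',l}\ \text{ for } s\in\prod_{m<k}K_{j,m}. \]
For example, the family of all branches is closed.

\begin{Lemma}\label{limit}
For every closed family there is a flat $q$ below all $p_\eta$ such that $K_{j,l}$ is the set of top nodes of $t^q_{j,l}$. In particular, $D_i$ is $\lambda$-closed.
\end{Lemma}

\begin{proof}
Let $q(j)$ be the union of the $p_\eta(j)$, with top levels $K_{j,l}$ and top configuration $c^j$. Every top node of $t^{p_\eta}_{j,l}$ is a value of $r_\eta$, so it extends to a member of $K_{j,l}$. Hence we obtain a forest. If the $p_\eta(j)$ are eventually constant, then $q(j)$ is just their eventual value.

By induction on $j$, $q\on j$ is a condition below every $p_\eta\on j$, and it forces $q(j)\in\dot\QQ_j$. Indeed, the family is closed, so $q\on j$ forces that the top labels of $q(j)$ are in $R^{i(j)}$. Obeying $\Sigma_j$ concerns only successor levels, and each of these occurs in some $p_\eta(j)$.

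Property (F1) holds because the family is closed. The hypotheses of an instance of (F2) already hold at some stage $\eta$. There the two values are distinct nodes of the same length, so their limits are distinct. Finally, $r$ is $q$-topped, so it extends to give a lower bound in $D_i$.
\end{proof}

\begin{Lemma}\label{dense}
The following hold for all $i\le\lambda^+$.
\begin{enumerate}
\item The flat conditions are dense in $\PP_i$.
\item Every small family of dense open subsets of $\PP_i$ has a dense intersection.
\item For small $a\subseteq i$ and $\delta<\lambda$, every condition has a flat extension whose positions at all $j\in a$ have height above $\delta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Statement (1) implies (2), since we can meet the dense sets along a decreasing sequence in $D_i$. We prove (1) and (3) by induction on $i$. The case $i=0$ is trivial.

Let $i=j+1$ and $p\in\PP_i$. We may assume that $j\in\dom p$. By (2) for $\PP_j$, we can strengthen $p\on j$ so that it decides $p(j)$ to be some $\pi\in V$, of height $\delta$, and decides $\Sigma_j(\pi)$ to be some $c\in V$. Let $t'$ be the forest of height $\delta+1$ extending that of $\pi$. By (3) for $\PP_j$, there is a flat $q\le p\on j$ such that each node occurring in $c$ belongs to the corresponding tree of $q$ and has at least $|t'(\delta+1)|$ top nodes above it.

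For $s\in t'(\delta+1)$, $l<k$ and $x\in\dom c(s\on\delta)_l$, let $c'(s)_l(x)$ be a top node of $q$ above $c(s\on\delta)_l(x)$. For fixed $l$ and $x$, we make this choice an injective function of $s|(l+1)$. Let $\pi'$ be $\pi$ extended by the new level, with labels $c'$. Then $q\cup\{(j,\pi')\}$ is a flat extension of $p$. This proves (1).

The construction raised the height at $j$. Repeating it along a decreasing sequence in $D_i$, we can make this height as large as we like. Together with (1), (2) and the induction hypothesis, this gives (3).

Now let $i$ be a limit ordinal. Here (3) follows from (1), (2) and the induction hypothesis, so it suffices to prove (1). This is clear if $\mathrm{cf}(i)\ge\lambda$. Otherwise let $(i_\eta)_{\eta<\mathrm{cf}(i)}$ be increasing, continuous and cofinal in $i$. Given $p$, we build a decreasing sequence of pairs $(q_\eta,r_\eta)\in D_{i_\eta}$ with $q_\eta\le p\on i_\eta$. At successor steps take a flat extension of $q_\eta\cup p\on[i_\eta,i_{\eta+1})$. At limit steps, and at the end, use Lemma~\ref{limit}. The result is a flat extension of $p$.
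\end{proof}

\begin{Corollary}\label{model}
With suitable bookkeeping, the following hold.
\begin{enumerate}
\item $\PP_{\lambda^+}$ is distributive. In $W$, GCH holds, $\lambda$ is inaccessible, and every $S_j$ has height $\lambda$. Every subset of $\lambda$ in $W$ belongs to some $W_i$ with $i<\lambda^+$.
\item For $i<\lambda^+$, every rule for $R^i$ in $W_i$ is $\Sigma_j$ for some $j$ with $i(j)=i$.
\item For $i<\lambda^+$, the poset $R^i$ forces over $W_i$ that $\lambda$ is weakly compact. The conclusion of Lemma~\ref{HL} holds in $W_i$ for $R^i$, for every unbounded $A$ and all names $\dot b^e_\alpha$.
\end{enumerate}
\end{Corollary}

\begin{proof}
For $i<\lambda^+$ there are at most $\lambda$ flat conditions in $\PP_i$, and $|D_i|\le\lambda$. By the $\Delta$-system lemma, among any $\lambda^+$ flat conditions there are two that agree on their common domain. Their union is a condition. So $\PP_{\lambda^+}$ has the $\lambda^+$-chain condition and a dense subset of size $\lambda^+$. With Lemma~\ref{dense}, this gives (1).

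A rule for $R^i$ is a subset of a fixed ground model set of size $\lambda$. So for each $i$ only $\lambda^+$ names have to be listed, and the usual bookkeeping gives (2).

By Lemma~\ref{dense}(3), $D_i$ is dense in $\PP_i*\dot R^i$. It is $\lambda$-closed and has size at most $\lambda$. So over $W_i$, the poset $R^i$ is distributive and forces that $\lambda$ is weakly compact.

Each $R^i_l$ is separative, since every node has two immediate successors. Splitting the indices $\xi$ into two sets of size $\lambda$ shows that $R^i_l\times R^i_l\cong R^i_l$. Therefore
\[ R^i\times R^i_0\times\dots\times R^i_{l-1}\cong R^i\qquad\text{for all } l\le k. \]
It follows that $R^i$ satisfies the hypotheses of Lemma~\ref{HL} in $W_i[G]$, where $G$ is $R^i$-generic. The conclusion of that lemma mentions only $A$, the posets, the relation $r\Vdash\dot b^e_\alpha=\zeta$, and small objects. All of these are the same in $W_i$ and $W_i[G]$. So the conclusion holds in $W_i$.
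\end{proof}

The next lemma says that the iteration never makes a tree depend on the trees of lower rank, even on a subtree. This is the purpose of (F2).

\begin{Lemma}\label{strict}
In $W$, let $j<\lambda^+$, let $A,B\subseteq\lambda$ be unbounded, and let $s^\delta\in S_j(\delta)$ for $\delta\in B$. Then the functions
\[ (\gamma,\delta)\mapsto\bigl(\gamma,(s^\delta\on\gamma)|l\bigr)\qquad(l\le k) \]
form a $k$-tower on $A\rect B$.
\end{Lemma}

\begin{proof}
These functions are bounded and $\preceq$-increasing. Suppose that they do not form a tower. After shrinking $A$ and $B$, there are $l<k$ and functions $F_\gamma:(2^\gamma)^l\to2^\gamma$ such that $s^\delta_l\on\gamma=F_\gamma((s^\delta\on\gamma)|l)$ on $A\rect B$. For a contradiction, it suffices to find $\delta_*<\lambda$ such that every $s\in S_j(\delta_*)$ satisfies
\[ s_l\on\gamma\ne F_\gamma((s\on\gamma)|l)\quad\text{for some }\gamma\in A\cap\delta_*. \tag{$*$} \]
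Let $p$ force that $\dot A$ is unbounded and that the $\dot F_\gamma$ are functions of this kind. We find an extension of $p$ forcing that such a $\delta_*$ exists.

We first introduce names for the branches that a closed family has to contain. A \emph{$(j',m)$-term}, also called a term of \emph{rank} $m$, is one of the following:
\begin{itemize}
\item an \emph{atom} $\langle j',m,\xi\rangle$, where $\xi<\lambda$;
\item an expression $\langle j',m,\xi;j'',\theta_0,\dots,\theta_m\rangle$, where $j''>j'$ and each $\theta_{m'}$ is a $(j'',m')$-term.
\end{itemize}
Let $q$ be flat and let $r$ be $q$-topped. The \emph{value} at $(q,r)$ of the atom is $r_m(j',\xi)$. The value of the compound term is $c(s)_m(j',\xi)$, where $c$ is the top configuration of $q(j'')$ and $s$ is any top tuple that begins with the values of $\theta_0,\dots,\theta_m$. Values may be undefined.

Only a small set of terms have a value at $(q,r)$. When $(q,r)$ is extended to another such pair, these terms keep having values, and the values are extended. A term of rank $m$ contains no atom of higher rank, and exactly one atom of rank $m$, which we call its \emph{main atom}. If the atoms of lower rank have fixed values, then by (F2) the value of the term is an injective function of the value of its main atom.

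We build a decreasing sequence $(p_n,r_n)_{n<\omega}$ in $D_{\lambda^+}$, with $p_0\le p$ and $j\in\dom p_0$. Given $(p_n,r_n)$, let $\Theta_n$ be the set of terms that have a value there, and let $\mu=|\Theta_n|+\aleph_0$. Choose a flat $p'\le p_n$ in which each top node of $p_n$ has at least $\mu^+$ top nodes above it. Then choose a flat $p_{n+1}\le p'$ and an ordinal $\gamma=\gamma_n$ such that:
\begin{itemize}
\item $p_{n+1}$ forces $\gamma\in\dot A$ and decides $\dot F_\gamma$ to be some $F_\gamma\in V$;
\item $\gamma$ is at least the height of $p'(j)$, and less than the height of $p_{n+1}(j)$.
\end{itemize}

For the atoms in $\Theta_n$ of rank other than $l$, extend their values arbitrarily to top nodes of $p_{n+1}$. This fixes the new values of all terms in $\Theta_n$ of rank less than $l$. Let $Z$ be the set of all nodes $F_\gamma(u_0\on\gamma,\dots,u_{l-1}\on\gamma)$, where each $u_m$ is the new value of a $(j,m)$-term in $\Theta_n$. Then $|Z|\le\mu$.

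Now consider an atom of rank $l$ in $\Theta_n$. As candidates for its new value, take $\mu^+$ top nodes of $p_{n+1}$ above its old value that lie above distinct top nodes of $p'$. Let $\theta\in\Theta_n$ be a $(j,l)$-term with this main atom. By injectivity at $p'$, different candidates give values of $\theta$ that already differ below $\gamma$. So at most $\mu$ candidates give $\theta$ a value whose restriction to $\gamma$ is in $Z$. There are at most $\mu$ such terms $\theta$, so some candidate avoids $Z$ for all of them. Choose such a candidate for each atom of rank $l$. Then add fresh indices to obtain $(p_{n+1},r_{n+1})\in D_{\lambda^+}$.

Each term in $\bigcup_n\Theta_n$ determines a branch, the union of its values. These branches form a closed family, because each point in the domain of a limit label appears at some finite stage. Let $q$ be the condition given by Lemma~\ref{limit}, and let $\delta_*$ be the height of $q(j)$. The coordinates of a top tuple $s$ of $q(j)$ come from terms that all belong to one $\Theta_n$. By the choice of $r_{n+1}$, the condition $q$ forces that $s$ satisfies $(*)$ with $\gamma=\gamma_n$.
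\end{proof}

\section{Canonical forms}\label{sec:can}

We work in $W$. Choose $t^\beta\in S_0(\beta)$ for each $\beta<\lambda$, and put
\[ \tau_l(\alpha,\beta)=\bigl(\alpha,(t^\beta\on\alpha)|l\bigr)\qquad(l\le k). \]
By Lemma~\ref{strict} this is a $k$-tower on $\nabla$, and it clearly satisfies Definition~\ref{def:can}(a). To verify (b), we first allow the tower to depend on the given functions.

\begin{Lemma}\label{fusion}
Let $f_0,\dots,f_{n-1}$ be functions on $A\rect B$. There is a subrectangle with a $k$-tower $\sigma_0,\dots,\sigma_k$ on it such that, for each $e<n$, either $f_e$ is constant, or $\y\preceq f_e$, or $f_e\equiv\sigma_l$ for some $l$.
\end{Lemma}

\begin{proof}
We may assume that the $f_e$ take values in $\lambda\setminus\{0\}$. Choose $i<\lambda^+$ such that $A$, $B$ and the $f_e$ belong to $W_i$. We work in $W_i$ and write $R=R^i$.

By Corollary~\ref{model}(3) and Fact~\ref{decide}, there is an $R$-name $\dot X$ for an unbounded subset of $B$ that decides all the sets $\{\beta:f_e(\alpha,\beta)=\zeta\}$. So on $\dot X$, each function $f_e(\alpha,\cdot)$ is either eventually constant or takes each value only boundedly often. Let $\dot b^e_\alpha$ name its eventual value in the first case, and $0$ in the second. By Corollary~\ref{model}(3), there are $r_*$ and $(l_e)_{e<n}$ as in the conclusion of Lemma~\ref{HL}.

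We define a rule $\Sigma$ by recursion on the height $\delta$ of a position $\pi$. If $\pi$ does not obey the part of $\Sigma$ defined so far, put $\Sigma(\pi)=c_\delta$. Otherwise we also attach objects $\alpha_\delta,v_\delta,s^\delta,\beta_\delta$ to $\pi$. For $\gamma<\delta$, the index $\gamma$ refers to the objects attached to $\pi\on\gamma$.

If $\delta=0$, let $c$ be the configuration on $t(0)$ with value $r_*$. If $\delta>0$, let $c=c_\delta$, which is then below $r_*$. Choose $\alpha_\delta\in A$ above all earlier $\beta_\gamma$, and an $\alpha_\delta$-outcome $v_\delta$ of $c$ of type $(l_e)$. For $l_e>0$ we require $v^e_\delta$ to avoid $0$ and all values of the earlier $v^e_\gamma$. Let $\Sigma(\pi)\le c$ witness that $v_\delta$ is an outcome, and let $s^\delta$ be any top tuple of $\pi$.

Since $\pi$ obeys $\Sigma$, the condition $\Sigma(\pi)(s^\delta)$ forces $\dot b^e_{\alpha_\gamma}=v^e_\gamma(s^\delta\on\gamma)$ for all $\gamma\le\delta$ and $e<n$. Hence there is $\beta_\delta\in B$ above $\alpha_\delta$ with the following properties, for all $\gamma\le\delta$ and $e<n$.
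\begin{itemize}
\item If $v^e_\gamma(s^\delta\on\gamma)\ne0$, then $f_e(\alpha_\gamma,\beta_\delta)=v^e_\gamma(s^\delta\on\gamma)$.
\item If $v^e_\gamma(s^\delta\on\gamma)=0$, then $f_e(\alpha_\gamma,\beta_\delta)\ne f_e(\alpha_{\gamma'},\beta_{\delta'})$ for all $\gamma'\le\delta'<\delta$.
\end{itemize}
Indeed, that condition forces that all sufficiently large elements of $\dot X$ have these properties. This completes the definition of $\Sigma$.

Return to $W$. By Corollary~\ref{model}(2), there is a labelled forest $S_j$ all of whose initial segments obey $\Sigma$. They provide $\alpha_\delta,v_\delta,s^\delta,\beta_\delta$ for all $\delta<\lambda$. On the alternating rectangle $\{(\alpha_\gamma,\beta_\delta):\gamma\le\delta\}$ put
\[ \sigma_l(\alpha_\gamma,\beta_\delta)=\bigl(\gamma,(s^\delta\on\gamma)|l\bigr). \]
This is a $k$-tower by Lemma~\ref{strict}.

If $l_e>0$, then $f_e\equiv\sigma_{l_e}$ by the choice of the outcomes. If $l_e=0$, then each $v^e_\gamma$ has a single value $\zeta_\gamma$. Shrink the set of indices $\gamma$ so that $\gamma\mapsto\zeta_\gamma$ is a nonzero constant, or is injective and nonzero, or is constantly $0$. In these three cases $f_e$ is constant, $f_e\equiv\sigma_0$, and $\y\preceq f_e$, respectively.
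\end{proof}

\begin{proof}[Proof of Theorem~\ref{consistent}]
In $W$, GCH holds and $\lambda$ is inaccessible. It remains to check Definition~\ref{def:can}(b). Let $f$ be a function on $A\rect B$, and put
\[ f'(\alpha,\beta)=\min\{\alpha'\in A\cap\beta:f(\alpha',\beta)=f(\alpha,\beta)\}. \]
Since $f'(\alpha,\beta)\le\alpha$, the function $f'$ is bounded. Apply Lemma~\ref{fusion} to $f,f',\tau_0,\dots,\tau_k$, and pass to the resulting subrectangle.

A bounded function cannot determine $\y$. So each $\tau_l$ is equivalent to some $\sigma_{m(l)}$. As in Lemma~\ref{towers}, the map $m$ is strictly increasing, and hence $\tau_l\equiv\sigma_l$ for all $l$.

Thus $f$ is canonical, except possibly when $\y\preceq f$. In that case $f\equiv(f',\y)$. If $f'$ is constant, then $f\equiv\y$. Otherwise $f'$ is equivalent to some $\sigma_l$, so it determines $\x$, and $f$ is injective.
\end{proof}

This also completes the proof of Theorem~\ref{main}. We end with a consequence for trees, in the spirit of the results of Abraham and Shelah \cite{AS} on $\omega_1$. Call two $\lambda$-trees \emph{near} if they have downward closed subtrees of height $\lambda$ whose restrictions to some unbounded set of levels are isomorphic.

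\begin{Corollary}
In $W$ there are $\lambda$-Aronszajn trees $T_1,\dots,T_k$, no two of which are near, such that every $\lambda$-Aronszajn tree is near one of them.
\end{Corollary}

\begin{proof}
Let $T_l$ be the levelwise product of $S_{0,0},\dots,S_{0,l-1}$. By Lemma~\ref{strict}, $S_{0,0}$ has no cofinal branch, so each $T_l$ is Aronszajn.

Let $T$ be a $\lambda$-Aronszajn tree. Pick a node $u_\beta$ on each level $\beta$, and let $g(\alpha,\beta)$ be its predecessor on level $\alpha$. Then $g$ is bounded and determines $\x$. Since $T$ has no cofinal branch, $g\preceq\x$ holds on no rectangle. So $g\equiv\tau_l$ on some $A\rect B$, with $l\ge1$. The map $g(\alpha,\beta)\mapsto(t^\beta\on\alpha)|l$ shows that $T$ is near $T_l$.

Finally, suppose that an isomorphism $\varphi$ on the levels in $A$ witnesses that $T_l$ is near $T_m$. For $\beta\in A$ choose $w_\beta\in\dom\varphi$ on level $\beta$, and complete $w_\beta$ and $\varphi(w_\beta)$ to tuples in $S_0(\beta)$. By Lemma~\ref{strict}, these give $k$-towers $\sigma$ and $\sigma'$ on $A\rect A$ with $\sigma_l\equiv\sigma'_m$. Lemma~\ref{towers}(1) then gives $l=m$.
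\end{proof}

\end{document}
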